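\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TB}{\overline{\mathrm{tb}}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Thurston--Bennequin numbers determine tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a tight contact structure on a closed 3-manifold is determined up to isotopy by the maximal Thurston--Bennequin numbers of knots. Indeed, each tight structure has a knot whose maximal Thurston--Bennequin number is larger there than in any other tight structure. On an atoroidal manifold, a single knot distinguishes all tight structures from one another. For tight structures, these results answer two questions of Etnyre and Van Horn-Morris. We also show that a Legendrian link in the standard 3-sphere is determined, up to Legendrian isotopy and mirror, by its framed link type and the maximal Thurston--Bennequin numbers of knots in its complement.
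\end{abstract}

\tableofcontents

\section{Introduction}

We show in this paper that the most classical invariant of Legendrian knots is enough to tell all tight contact structures apart. For a null-homologous knot $K$ in a contact 3-manifold $(M,\xi)$, let $\TB_\xi(K)$ be the supremum of the Thurston--Bennequin numbers of Legendrian knots smoothly isotopic to $K$. It is infinite when $\xi$ is overtwisted, and finite when $\xi$ is tight \cite{El}. It does not depend on a coorientation, so we regard contact structures as unoriented plane fields.

\begin{thm}
\label{thm:main}
Let $\xi$ be a tight contact structure on a closed 3-manifold $M$, and let $n\geq 1$. Then there is a null-homologous knot $K\subset M$ such that
\[
\TB_\eta(K)\leq \TB_\xi(K)-n
\]
for every tight contact structure $\eta$ on $M$ which is not isotopic to $\xi$. In particular, the function $\TB_\xi$ determines $\xi$ up to isotopy.
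\end{thm}

There is no hypothesis on fillability, Giroux torsion or Floer-theoretic invariants.

The use of maximal framings to distinguish contact structures goes back at least to Kanda's classification on the 3-torus \cite{Ka}. The closest general result is due to Etnyre and Van Horn-Morris \cite{EVHM}, who proved that a contact structure is determined by its \emph{transverse} knots, counted according to self-linking number. They left open whether there is a similar theorem for Legendrian knots, and asked for smaller collections of knots which classify the contact structures, or just the tight ones, on a given manifold. If rotation numbers are recorded as well, a Legendrian statement can be read off from the transverse one by taking push-offs; compare the survey \cite{Et25}. Their argument does not apply to $\tb$ alone. It rests on sharpness of the Bennequin inequality, which is a condition on $\tb+|\mathrm{rot}|$.

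Theorem \ref{thm:main} gives the Legendrian theorem for tight structures without rotation numbers. As for the size of the collection, on an atoroidal manifold it can be as small as possible.

\begin{thm}
\label{thm:one}
Given finitely many pairwise non-isotopic tight contact structures $\xi_1,\ldots,\xi_k$ on a closed 3-manifold $M$, there is a null-homologous knot $K$ for which the integers $\TB_{\xi_i}(K)$ are pairwise distinct. In particular, if $M$ is atoroidal, there is a knot $K$ such that $\TB_\xi(K)$ is a complete isotopy invariant of tight contact structures $\xi$ on $M$.
\end{thm}

The method also works relative to a Legendrian link $\Lambda$ in the standard contact $S^3$. For a null-homologous knot $K$ in $S^3\setminus\Lambda$, write $\TB_\Lambda(K)$ for its maximal Thurston--Bennequin number in $S^3\setminus\Lambda$.

\begin{thm}
\label{thm:links}
Every Legendrian link $\Lambda\subset S^3$ has a null-homologous knot $K$ in its complement with the following property. Let $f$ be an orientation-preserving diffeomorphism of $S^3$ taking $\Lambda$ to a Legendrian link $\Lambda'$, with corresponding components having equal $\tb$. Then $\TB_{\Lambda'}(f(K))\leq\TB_\Lambda(K)$. If equality holds, then $\Lambda'$ is Legendrian isotopic to $\Lambda$ or to its Legendrian mirror.
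\end{thm}

For instance, Chekanov's two Legendrian knots \cite{Ch}, which have the same classical invariants, are distinguished by the maximal $\tb$ of a knot in their complements.

All three theorems come from one construction. By work of Giroux and Torisu \cite{Gi02,To}, a tight contact structure is determined by the ribbon of a suitable Legendrian graph. The framings of individual knots on a surface do not tell us whether it is a ribbon, as Baader and Ishikawa showed \cite{BI}, so we need to control all the edges of the graph at once. We enlarge the graph until the Bennequin inequality makes its framing rigid, and then resolve it into a knot, with small unknotted rings marking the resolutions. If a ring has $\tb=-1$, its disc has a single dividing arc, and this lets us undo the resolution. Finally we trade the rings for trefoil exteriors, whose uniform thickness imposes the same constraint. The step with discs is analogous to the splitting of Legendrian connected sums by Etnyre and Honda \cite{EH03}. The use of uniformly thick companions follows \cite{EH05,EV}. We do not know whether the knots in our theorems can be chosen hyperbolic or fibred.

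Section \ref{sec:graphs} constructs the rigid graphs, and section \ref{sec:knots} converts them into knots. Theorems \ref{thm:main} and \ref{thm:links} are proved in section \ref{sec:characterising}, and theorem \ref{thm:one} in section \ref{sec:one}.

\section{Legendrian graphs and rigidity}
\label{sec:graphs}

\subsection{Background}

Ambient 3-manifolds are connected and oriented, contact structures are positive and coorientable, and isotopies have compact support. The standard contact structure on $\R^3$ is $\ker(dz-y\,dx)$, and fronts are drawn in the $xz$-plane.

A \emph{Legendrian graph} is a finite embedded graph with Legendrian edges, whose half-edges at each vertex have distinct tangent rays. Its \emph{ribbon} is a thin surface which has the graph as a spine and is tangent to the contact planes along it. In a Legendrian isotopy of graphs the angles at vertices may vary. Such an isotopy does not change the isotopy class of the ribbon. We regard an embedded cycle as a Legendrian knot by rounding its corners.

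We use the following known results.

\begin{enumerate}
\item[(F1)] \cite{El} In a tight manifold, a Legendrian knot of genus $g$ has $\tb\leq 2g-1$. Two tight structures on a ball which agree near the boundary are isotopic relative to the boundary. A tight ball with convex boundary embeds in the standard $S^3$. Every coorientation-preserving contactomorphism of the standard $S^3$ is contact isotopic to the identity.

\item[(F2)] \cite{Gi91,Ho} A closed surface can be perturbed to be convex. This can be done relative to a Legendrian curve on it with non-positive twisting, and the twisting is then $-\frac12$ times the number of intersections with the dividing set. In a tight manifold, a disc bounded by a Legendrian unknot with $\tb=-1$ can be made convex by a perturbation which is $C^\infty$-small away from the boundary. Its dividing set is then a single arc. A dividing set determines the contact structure near a convex surface, up to isotopy.

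\item[(F3)] \cite{Ka,Ho,EH01} On a solid torus with convex boundary and two given longitudinal dividing curves, there is a unique tight structure up to isotopy. We call such a solid torus \emph{standard}. Up to Legendrian isotopy, it has a unique Legendrian core whose framing is that of the dividing curves. A tight solid torus whose dividing curves have class $a\mu+b\lambda$, where $\mu$ is the meridian, $\lambda$ is a longitude and $b>0$, has a Legendrian core with framing $\lfloor a/b\rfloor$ relative to $\lambda$.

\item[(F4)] \cite{EH01,EH05} The left-handed trefoil in the standard $S^3$ has maximal $\tb$ equal to $-6$, and is \emph{uniformly thick}: every solid torus representing it thickens to a standard neighbourhood of a Legendrian representative with $\tb=-6$.

\item[(F5)] \cite{Gi02,Et06} An orientable ribbon $F$ has an arbitrarily thin product neighbourhood whose rounded boundary is convex with dividing set $\partial F$. In a closed contact manifold, every Legendrian link is contained in a Legendrian graph whose ribbon is a page of an open book. The page may be taken to have negative Euler characteristic.
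\end{enumerate}

\subsection{Tracks}

For the rest of this section, fix a contact 3-manifold $(Y,\xi)$, not necessarily compact.

\begin{defn}
A \emph{track} is a trivalent Legendrian graph in which one half-edge at each vertex is designated \emph{large}. A \emph{legal turn} is a pair of half-edges at a vertex, one of which is large. An embedded cycle is \emph{legal} if it makes only legal turns. A track is \emph{pinned} if every legal turn lies on a legal cycle which is an unknot with $\tb=-1$.
\end{defn}

\begin{lem}
\label{lem:pinned}
Every trivalent Legendrian graph $G$ is contained in a pinned track.
\end{lem}

\begin{proof}
If $G$ has a loop, we join two points of the loop by a new Legendrian arc. So we may assume there are no loops. Choose large half-edges arbitrarily, and a midpoint on each edge.

For each legal turn $\kappa$, take an embedded path $P_\kappa\subset G$ which makes the turn $\kappa$ and stops a little beyond the midpoint on each of its two edges. Choose all the endpoints distinct. One turn at a time, we add a Legendrian arc $a_\kappa$ joining the endpoints of $P_\kappa$. It is obtained by pushing $P_\kappa$ a short distance along a Reeb flow and bending the two ends back down. A Legendrian graph has no arbitrarily short Reeb chords, so we can arrange that $a_\kappa$ meets the graph built so far only at its endpoints. After rounding corners, $C_\kappa=P_\kappa\cup a_\kappa$ has a front with two cusps and no crossings in a Darboux neighbourhood of $P_\kappa$. Hence it is an unknot with $\tb=-1$.

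At each endpoint $x$ of $a_\kappa$, declare the half-edge in $P_\kappa$ to be large. Then going straight along $G$ through $x$ is legal, so all the cycles $C_\kappa$ are legal. They contain all legal turns at the original vertices, and all legal turns onto the new arcs.

Only the straight turn at $x$ remains. The point $x$ lies between the midpoint of an edge of $G$ and one of its ends $w$. The half-edge of this edge at $w$ belongs to some legal turn $\kappa'$, and $C_{\kappa'}$ passes straight through $x$.
\end{proof}

\subsection{Triangles and twisting}

Let $T$ be a pinned track. After a Legendrian isotopy, each vertex has a Darboux chart in which the front of $T$ is the $x$-axis together with the half-parabola $z=x^2$, $x\geq0$. We arrange that the large half-edge is the negative $x$-axis and, by rescaling, that the chart is as big as we please. In each chart we add the Legendrian arc with front
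\[
z=(1-x^2)^2,\qquad -1\leq x\leq1 .
\]
See figure \ref{fig:models}. The vertex is thereby replaced by a \emph{triangle}, with vertices $P,Q,R$ at $x=-1,0,1$ on the axis. Each triangle is an unknot with $\tb=-1$.

Denote the resulting trivalent graph by $X(T)$. It contains $T$. We call the edges of its triangles \emph{sides}, and its other edges \emph{bridges}. Each vertex lies on exactly one bridge.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw (-1.8,0)--(1.8,0);
\draw[domain=0:1.2,smooth] plot (\x,{(\x)*(\x)});
\draw[thick,domain=-1:1,smooth] plot (\x,{(1-(\x)*(\x))*(1-(\x)*(\x))});
\fill (-1,0) circle (1.5pt) node[below] {$P$};
\fill (0,0) circle (1.5pt) node[below] {$Q$};
\fill (1,0) circle (1.5pt) node[below] {$R$};
\begin{scope}[xshift=4.5cm,yshift=0.4cm]
\draw (-1.4,0.3)--(1.4,0.3);
\draw (-1.4,-0.3)--(1.4,-0.3);
\draw[thick,domain=-1:1,smooth] plot (\x,{0.6+0.3*(1-(\x)*(\x))*(1-(\x)*(\x))});
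\draw[thick,domain=-1:1,smooth] plot (\x,{0.6-1.2*(1-(\x)*(\x))*(1-(\x)*(\x))});
\end{scope}
\begin{scope}[xshift=8.5cm,yshift=0.4cm]
\draw (-1.4,0.3) to[out=0,in=180] (-0.5,0) to[out=180,in=0] (-1.4,-0.3);
\draw (1.4,0.3) to[out=180,in=0] (0.5,0) to[out=0,in=180] (1.4,-0.3);
\draw (-0.5,0)--(0.5,0);
\fill (-0.5,0) circle (1.5pt);
\fill (0.5,0) circle (1.5pt);
\end{scope}
\end{tikzpicture}
\caption{Fronts of the local models. Left: a triangle. Centre: a gate with its ring. Right: a cut gate.}
\label{fig:models}
\end{center}
\end{figure}

A legal turn of $T$ corresponds to a passage across the triangle from $P$ to $Q$, or from $P$ to $R$. In each case there are two \emph{routes}, going opposite ways around the triangle.

\begin{lem}
\label{lem:routes}
Let $C$ be a legal cycle in $T$. Any choice of routes across the triangles met by $C$ gives a cycle in $X(T)$ which is Legendrian isotopic to $C$.
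\end{lem}

\begin{proof}
The statement is local. From $P$ to $R$, both routes have fronts which are graphs of functions, and we can interpolate linearly between them.

From $P$ to $Q$, one route follows $T$. The other descends along the new arc to a right cusp at $R$, runs back to a left cusp at $Q$, and leaves along the parabola, crossing the new arc once. It differs from the first by the first Legendrian Reidemeister move.
\end{proof}

Suppose an arc $e$ is Legendrian for both $\xi$ and another contact structure $\eta$, and that $\eta=\xi$ near its endpoints. Let $t(e)\in\frac12\Z$ be the number of right-handed full turns which $\eta$ makes relative to $\xi$ along $e$. This does not depend on the direction of $e$. If a null-homologous knot $C$ is made up of such arcs, then
\begin{equation}
\label{eq:twist}
\tb_\eta(C)=\tb_\xi(C)+\sum_{e\subset C}t(e).
\end{equation}

\begin{prop}
\label{prop:rigid}
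Let $T$ be a pinned track, and let $X$ be Legendrian isotopic to $X(T)$ in $(Y,\xi)$. Let $\eta$ be a tight contact structure for which $X$ is Legendrian, and which equals $\xi$ near all the closed bridges. Let $t(X)$ be the sum of $t(e)$ over the sides of $X$. Then $t(X)$ is a non-positive integer. If $t(X)=0$, the ribbons of $X$ in $\xi$ and in $\eta$ are isotopic.
\end{prop}

\begin{proof}
Each triangle is an unknot with $\tb_\xi=-1$. By (F1) and \eqref{eq:twist}, the sum of $t$ over its sides is a non-positive integer. This proves the first statement.

Suppose $t(X)=0$. Then in every triangle
\begin{equation}
\label{eq:triangle}
t(PQ)+t(QR)+t(PR)=0 .
\end{equation}
So the two routes for a legal turn $\kappa$ have twisting $t_\kappa$ and $-t_\kappa$, where $t_\kappa$ is $t(PQ)$ or $t(PR)$.

Let $C$ be a legal unknot in $T$ with $\tb_\xi(C)=-1$. At each turn of $C$, take a route with non-negative twisting. By lemma \ref{lem:routes} we obtain an unknot $C'\subset X$ with
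\[
\tb_\eta(C')=-1+\sum_{\kappa\subset C}|t_\kappa| .
\]
As $\eta$ is tight, all these $t_\kappa$ vanish. Since $T$ is pinned, it follows that $t(PQ)=t(PR)=0$ in every triangle, and then $t(QR)=0$ by \eqref{eq:triangle}. The two ribbons thus agree near the bridges and have the same framing along every side.
\end{proof}

\section{From graphs to knots}
\label{sec:knots}

\subsection{Gates}

Let $W=[-1,1]\times[-A,A]\times[-3,3]\subset\R^3$, where the constant $A$ is large enough for $W$ to contain the models below. The \emph{strands} of $W$ are the Legendrian segments $y=0$, $z=\pm1$. Its \emph{middle disc} is $W\cap\{x=0\}$.

\begin{defn}
A \emph{gate} for a link in $Y$ is an orientation-preserving embedding of $W$ which meets the link exactly in the two strands. Its \emph{ring} is the boundary of the middle disc. A contact structure is \emph{standard on the gate} if the embedding is a contact embedding.
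\end{defn}

Suppose the link is Legendrian and the contact structure is standard on a gate. Then the ring is isotopic, in the complement of the link, to a Legendrian unknot with $\tb=-1$, shown in figure \ref{fig:models}. We can also \emph{cut} the link at the gate. This means replacing the strands by two facing cusps at $(\pm\frac12,0,0)$, joined by a segment of the $x$-axis. The result is a Legendrian graph with two new trivalent vertices.

\begin{lem}
\label{lem:close}
Let $e$ be an edge of a Legendrian graph joining two distinct trivalent vertices. After a Legendrian isotopy supported near $e$, the edge $e$ is the segment in a cut gate on which the contact structure is standard.
\end{lem}

\begin{proof}
Take Darboux coordinates in which $e$ is the segment $[-1,1]$ of the $x$-axis. At each end, turn the other two half-edges, preserving the cyclic order, until their front is a cusp pointing towards $e$. Slide the cusps along $e$ to $x=\pm\frac12$, so that near $x=\pm1$ their branches are horizontal at heights $\pm h$, with $h$ small. Dividing $y$ and $z$ by $h$ gives the required coordinates.
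\end{proof}

We call the reverse of cutting \emph{closing} the edge $e$. If $e$ joins different components of an oriented Legendrian link, closing it forms their band sum along $e$. By choosing the side from which $e$ arrives at one of the components, we can make the band sum respect the orientations.

\subsection{Rings}

Let $K_0\subset Y$ be a smooth null-homologous knot with disjoint gates $W_1,\ldots,W_m$, having middle discs $D_i$ and rings $U_i$. A \emph{ringed realisation} in a contact structure $\eta$ is a Legendrian link isotopic to $K_0\cup U_1\cup\cdots\cup U_m$ in which every ring has $\tb=-1$. Its \emph{value} is the Thurston--Bennequin number of the first component.

\begin{lem}
\label{lem:rings}
Suppose a tight contact structure $\eta$ has a ringed realisation of value $\tau$. Then $\eta$ is isotopic to a contact structure which is standard on every gate, and for which $K_0$ is Legendrian with $\tb=\tau$.
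\end{lem}

\begin{proof}
After an isotopy of $\eta$, the realisation is $K_0\cup U_1\cup\cdots\cup U_m$ itself. By (F2), we may also assume that each $D_i$ is convex with a single dividing arc. The argument takes place near one disc $D=D_i$ at a time. On a neighbourhood $D\times(-\epsilon,\epsilon)$ there is a contact form $\beta+u\,dx$, where $\beta$ is a 1-form and $u$ a function on $D$. The dividing arc is $\Gamma=\{u=0\}$.

We first find standard coordinates on almost all of this neighbourhood. Let $\Omega\subset D$ be the open set formed by the leaves of the characteristic foliation which cross $\Int\Gamma$. Each of them crosses exactly once, so following the leaves defines a submersion $z\colon\Omega\to\Int\Gamma\cong(0,1)$. On $\Omega$ we have $\beta=g\,dz$, with $g$ nowhere zero. Setting $y=-u/g$, the contact structure is $\ker(dz-y\,dx)$. The contact condition says that $y$ has non-zero derivative along each leaf.

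The form $\theta=u\,d\beta+\beta\wedge du$ is an area form on $D$. Define a vector field $Z$ by $\iota_Z\theta=u\beta$. It is tangent to the Legendrian boundary of $D$, and hence complete. Off $\Gamma$ it is the Liouville vector field of $\beta/u$. On $\Omega\setminus\Gamma$ this form is $-dz/y$, so $Z=-y\,\partial_y$ on $\Omega$. Completeness now shows that $y$ takes all real values on each leaf. Thus
\[
(y,z)\colon\Omega\longrightarrow\R\times(0,1)
\]
is a diffeomorphism. Moreover, the points whose leaves do not meet $\Gamma$ form a compact $Z$-invariant subset of $D\setminus\Gamma$. The flow of $Z$ expands the area form $d(\beta/u)$ exponentially, so this subset has area zero. Hence $\Omega$ is dense in $D$.

After a $C^\infty$-small Legendrian isotopy, $K_0$ therefore meets $D$ at two points of $\Omega$ lying on different leaves. For small $\epsilon$, it meets the slab $\Omega\times(-\epsilon,\epsilon)$ in two arcs whose fronts are disjoint graphs over the $x$-interval. A change of the front coordinates $(x,z)$ makes these graphs the lines $z=\pm1$, in a rectangle containing $[-1,1]\times[-3,3]$. Because $y$ ranges over all of $\R$, this change lifts to contact coordinates on the whole slab. We obtain a gate $W'$ on which $\eta$ is standard, and whose middle disc lies in $D$.

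It remains to compare $W'$ with $W_i$. The maps $(x,y,z)\mapsto(-x,-y,z)$ and $(x,y,z)\mapsto(x,-y,-z)$ preserve $W$, its pair of strands and its contact structure. Using them, we may assume that the two gates coorient $D$ in the same way, and label the two points of $D\cap K_0$ in the same way. An arc joining two interior points of a disc is unique up to isotopy. So the two parametrised middle discs are isotopic relative to these points. By uniqueness of collars, an ambient isotopy preserving $K_0$ takes $W'$ to $W_i$. We apply this isotopy to $\eta$.
\end{proof}

\subsection{Trefoils}

We now remove the rings. Roughly, we tie the two strands through each ring together in a left-handed trefoil.

\begin{lem}
\label{lem:trefoils}
Given $K_0$ and its gates, there are a null-homologous knot $K\subset Y$ and an integer $c$ with the following property. A tight contact structure on $Y$ has a ringed realisation of value $\tau$ if and only if it has a Legendrian representative of $K$ with $\tb=\tau+c$.
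\end{lem}

\begin{proof}
Choose disjoint balls around the discs $D_i$. We describe the construction in one such ball $B$, with ring $U$. It is performed independently in all of them.

Cap off $B$ by a ball $B^c$ to form a 3-sphere. Let $V$ be the solid torus complementary to a small tubular neighbourhood $N(U)$ in this sphere. Let $\ell\subset\partial V$ be the curve giving the $-1$ framing of $U$; it is also a longitude of $V$. Choose an orientation-preserving embedding $\iota\colon V\to S^3$ onto a tubular neighbourhood of the left-handed trefoil, taking $\ell$ to the $-6$ framing.

The ball $B'=S^3\setminus\iota(\Int B^c)$ is obtained from $B$ by replacing $N(U)$ with a trefoil exterior. Identify $B'$ with $B$ by a diffeomorphism which is $\iota^{-1}$ on the boundary. This re-embeds the exterior of the rings in $Y$, and we let $K$ be the image of $K_0$. It agrees with $K_0$ outside the balls, so it is null-homologous. The re-embedding shifts framings, measured against Seifert framings, by a constant $c$.

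Take a ringed realisation in a tight structure $\eta$. After an isotopy, it is the given link, $N(U)$ is a standard neighbourhood of $U$, and $\partial B$ is convex. By (F1), $\eta|_B$ extends to a tight structure on $B\cup B^c$. There $V$ is a standard solid torus with dividing curves parallel to $\ell$. By (F3), $\iota$ can be regarded as a contact embedding onto a standard neighbourhood of a trefoil with $\tb=-6$ in the tight $S^3$. So $B'$ acquires a tight structure agreeing with $\eta$ on $B\setminus N(U)$. By (F1), replacing one tight ball with the other does not change the isotopy class of $\eta$ on $Y$. The knot $K$ is now Legendrian, with framing corresponding to that of $K_0$.

Conversely, suppose $K$ is Legendrian for a tight structure $\eta$. Make $\partial B$ convex, transfer $\eta|_B$ to $B'$, and extend it to a tight structure on $S^3$. By (F4), $\iota(V)$ thickens to a standard neighbourhood of a trefoil with $\tb=-6$. After an isotopy supported near the trefoil exterior, and so away from $K$ and $\iota(B^c)$, this neighbourhood is $\iota(V)$ itself. Then $V$ is a standard solid torus with dividing curves parallel to $\ell$. By (F3), its contact structure is that of the exterior of a $\tb=-1$ unknot in the tight $S^3$. So we obtain a tight structure on $B$ in which $U$ is Legendrian with $\tb=-1$. As before, the isotopy class on $Y$ is unchanged, and we have the desired ringed realisation.
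\end{proof}

\subsection{Detecting a ribbon}

\begin{prop}
\label{prop:ribbon}
Let $G$ be a trivalent Legendrian graph with ribbon $F$ in a tight contact manifold $(Y,\xi)$, and let $n\geq1$. There is a null-homologous knot $K\subset Y$ such that, for every tight contact structure $\eta$ on $Y$:
\begin{enumerate}
\item $\TB_\eta(K)\leq\TB_\xi(K)$; and
\item if $\TB_\eta(K)>\TB_\xi(K)-n$, then $F$ is isotopic to the ribbon of a Legendrian graph in $(Y,\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
By lemma \ref{lem:pinned}, $G$ lies in a pinned track $T$. A small neighbourhood of $X(T)$ has $2n$ pairwise disjoint translates under a Reeb flow. Within this neighbourhood, close all the bridges using lemma \ref{lem:close}. This gives a Legendrian link with gates. Take its $2n$ translates, and orient them so that their homology classes cancel in pairs.

While the resulting link is disconnected, join two components by a Legendrian arc avoiding the gates, and close this arc compatibly with the orientations. We end with a null-homologous Legendrian knot $K_0$, having gates on which $\xi$ is standard.

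Cutting $K_0$ at all its gates gives disjoint graphs $X_1,\ldots,X_{2n}$, each Legendrian isotopic to $X(T)$, together with the joining arcs. The bridges and joining arcs lie inside the gates. Outside the gates, $K_0$ coincides with the union of the sides of the $X_j$.

Let $K$ and $c$ be given by lemma \ref{lem:trefoils}, and put $\tau_0=\tb_\xi(K_0)$. Since $\xi$ is standard on the gates, it has a ringed realisation of value $\tau_0$. Hence $\TB_\xi(K)\geq\tau_0+c$.

Now let $\eta$ be tight. By lemmas \ref{lem:trefoils} and \ref{lem:rings}, after an isotopy $\eta$ equals $\xi$ on the gates, and $K_0$ is Legendrian for $\eta$ with $\tb_\eta(K_0)=\TB_\eta(K)-c$. The graphs $X_j$ lie in the union of $K_0$ and the gates, so they too are Legendrian for $\eta$. Equation \eqref{eq:twist} gives
\[
\TB_\eta(K)=\tau_0+c+\sum_{j=1}^{2n}t(X_j).
\]
By proposition \ref{prop:rigid}, each $t(X_j)$ is a non-positive integer. Taking $\eta=\xi$ shows that $\TB_\xi(K)=\tau_0+c$, and the first statement follows.

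Under the hypothesis of the second statement, some $t(X_j)$ is zero. The ribbons of $X_j$ in $\xi$ and $\eta$ are then isotopic, by an isotopy fixing $X_j$. Restricting to the copy of $G$ in $X_j$ finishes the proof.
\end{proof}

\section{Characterising knots}
\label{sec:characterising}

Theorems \ref{thm:main} and \ref{thm:links} both follow from the next statement, in which maximal Thurston--Bennequin numbers are computed in $M\setminus\Lambda$.

\begin{thm}
\label{thm:relative}
Let $\Lambda$ be a possibly empty Legendrian link in a closed tight contact manifold $(M,\xi)$, and let $n\geq1$. There is a null-homologous knot $K$ in $M\setminus\Lambda$ with the following property. Let $\eta$ be a tight contact structure on $M$ for which $\Lambda$ is Legendrian with the same framing as in $\xi$. Then $\TB_\eta(K)\leq\TB_\xi(K)$. If $\TB_\eta(K)>\TB_\xi(K)-n$, there is a diffeomorphism of $M$, isotopic to the identity, which takes $\eta$ to $\xi$ and preserves each oriented component of $\Lambda$.
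\end{thm}

\begin{proof}
By (F5), $\Lambda$ lies in a Legendrian graph whose ribbon is a page of an open book, with negative Euler characteristic. Push the graph a short distance along a Reeb flow. We obtain a Legendrian graph $G$ with ribbon $F$, containing a copy $\Lambda^-$ of $\Lambda$. The complement of a thin neighbourhood $N(F)$ is a product $F\times[0,1]$, in which $\Lambda=\Lambda^-\times\{\frac12\}$. The contact framing of $\Lambda$ is the page framing.

By pruning leaves, erasing vertices of valence two, and splitting vertices of valence greater than three, we get a trivalent Legendrian graph whose ribbon is isotopic to $F$ in $M\setminus\Lambda$. Let $K$ be the knot which proposition \ref{prop:ribbon} assigns to this graph in $Y=M\setminus\Lambda$. The first claim is immediate.

Suppose $\TB_\eta(K)>\TB_\xi(K)-n$. After an isotopy of $\eta$ supported away from $\Lambda$, the surface $F$ is a ribbon for $\eta$ as well as for $\xi$. By (F5) and (F2), we may assume that the two structures agree near $\partial N(F)$, and that this surface is convex with dividing set $\partial F$.

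We finish by Torisu's argument \cite{To}, keeping track of $\Lambda$. For each edge of $G$ not in $\Lambda^-$, take the cocore arc of its band in $F$. Its product with an interval gives a disc in each of the two handlebodies bounded by $\partial N(F)$. These discs miss $\Lambda$, and each has boundary meeting the dividing set twice. Legendrian realise the boundaries, and make the discs convex. Each has a single dividing arc in both structures, so we may arrange that $\eta=\xi$ near the discs.

Cutting along the discs leaves balls and standard solid tori. Each component of $\Lambda$ is a core of a different one of these solid tori, and its framing is that of the dividing curves. By (F1) and (F3), an isotopy supported in these pieces takes $\eta$ to $\xi$. It takes each component of $\Lambda$ to another Legendrian core with the same framing. By (F3), a contact isotopy returns this core to its original position.
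\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $\Lambda=\emptyset$ in theorem \ref{thm:relative}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:links}]
Apply theorem \ref{thm:relative} to the standard structure $\xi$ on $S^3$, with $n=1$ and $\eta=f^*\xi$. This gives the inequality. In the case of equality, it also gives a contactomorphism of $(S^3,\xi)$ taking $\Lambda$ to $\Lambda'$. If this preserves coorientation, it is contact isotopic to the identity by (F1). Otherwise its composition with the Legendrian mirror map is contact isotopic to the identity.
\end{proof}

\section{A single classifying knot}
\label{sec:one}

To prove theorem \ref{thm:one}, we combine knots by taking weighted sums of their Thurston--Bennequin numbers. Let $L_1\cup L_2$ be a link in $M$ with null-homologous components. For $p\geq1$ and a tight structure $\eta$, put
\[
m_p(\eta)=\max\big(p\tb(L_1)+\tb(L_2)\big),
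\]
where the maximum is over Legendrian representatives of the link. The first lemma is the cabling argument of \cite{EH05} (see also \cite{CEM}), carried out in the complement of $L_2$.

\begin{lem}
\label{lem:cable}
Let $g$ be the genus of $L_1$, and let $q=2gp+1$. Let $L_1'$ be the cable of $L_1$ in the class $q\mu+p\lambda$, where $\lambda$ is the Seifert longitude. In every tight structure $\eta$, the maximum of $\tb(L_1')+\tb(L_2)$ over Legendrian representatives of $L_1'\cup L_2$ is $(p-1)q+m_p(\eta)$.
\end{lem}

\begin{proof}
The cabling torus gives $L_1'$ the framing $pq$. So a ruling curve of this class on a standard neighbourhood of a Legendrian $L_1$ has $\tb=pq-(q-p\tb(L_1))$. This gives the lower bound.

For the upper bound, take a Legendrian representative of $L_1'\cup L_2$. The cable lies on the boundary of a solid torus $V$ disjoint from $L_2$. Suppose $\partial V$ is convex, with dividing curves of class $a\mu+b\lambda$. By tightness we may take $b>0$. By (F3), $V$ has a Legendrian core with $\tb=k:=\lfloor a/b\rfloor$, and (F1) gives $k+1\leq 2g<q/p$. In particular $a/b\neq q/p$.

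It follows that $L_1'$ has negative twisting relative to the torus. Otherwise we could stabilise it until the twisting is zero, and (F2) would give a convex torus with $a/b=q/p$. So we may make $\partial V$ convex relative to $L_1'$. Write $(a,b)=r(k,1)+s(k+1,1)$, with integers $r\geq1$ and $s\geq0$. Then
\[
pq-\tb(L_1')\geq bq-ap=r(q-pk)+s\big(q-p(k+1)\big)\geq q-pk .
\]
Hence $\tb(L_1')+\tb(L_2)\leq(p-1)q+pk+\tb(L_2)$. The core of $V$ together with $L_2$ represents $L_1\cup L_2$, so the right side is at most $(p-1)q+m_p(\eta)$.
\end{proof}

\begin{lem}
\label{lem:sum}
Let $\mathcal S$ be a finite set of tight contact structures on $M$, and let $p\geq1$. There are a null-homologous knot $K$ and an integer $c_p$ such that $\TB_\eta(K)=m_p(\eta)+c_p$ for all $\eta\in\mathcal S$.
\end{lem}

\begin{proof}
By lemma \ref{lem:cable} we may assume $p=1$. Orient the link, and fix a smooth arc joining its components. For each $\eta\in\mathcal S$, take a representative attaining $m_1(\eta)$. Approximate the arc by a Legendrian arc, and close it compatibly with the orientations.

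As $\eta$ varies, the smooth bands so obtained have the same core, so they differ only by full twists. Stabilising the Legendrian arc adds a left-handed full twist to its band. Since $\mathcal S$ is finite, we can make all the bands the same. We obtain one smooth knot $K_0$ with a gate.

Closing the arc removes two cusps, so
\begin{equation}
\label{eq:band}
\tb(K_0)=\tb(L_1)+\tb(L_2)+2\lk(L_1,L_2)+1 .
\end{equation}
Thus each $\eta\in\mathcal S$ has a ringed realisation of value $m_1(\eta)+2\lk(L_1,L_2)+1$. No larger value is possible. Indeed, lemma \ref{lem:rings} lets us cut any ringed realisation at the gate, giving a Legendrian representative of $L_1\cup L_2$ which satisfies \eqref{eq:band}. Now apply lemma \ref{lem:trefoils}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:one}]
Let $\mathcal S=\{\xi_1,\ldots,\xi_k\}$. Choose a null-homologous knot $L_1$ for which $\eta\mapsto\TB_\eta(L_1)$ takes as many values as possible on $\mathcal S$. Suppose that two different structures $\xi,\xi'\in\mathcal S$ give the same value.

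By theorem \ref{thm:main} there is a null-homologous knot $L_2$ with $\TB_{\xi'}(L_2)<\TB_\xi(L_2)$. Form a link $L_1\cup L_2$ from disjoint Legendrian representatives in $\xi$, both with maximal $\tb$. For every $p$ we then have
\[
m_p(\xi)=p\,\TB_\xi(L_1)+\TB_\xi(L_2)>p\,\TB_{\xi'}(L_1)+\TB_{\xi'}(L_2)\geq m_p(\xi').
\]

On the other hand, in any $\eta\in\mathcal S$ we can realise $L_1$ with maximal $\tb$, and approximate $L_2$ by a Legendrian knot in its complement. Hence $m_p(\eta)-p\,\TB_\eta(L_1)$ is bounded independently of $p$. For large $p$, therefore, $m_p$ separates every pair of structures separated by $L_1$, and also separates $\xi$ from $\xi'$. By lemma \ref{lem:sum}, this contradicts the choice of $L_1$.

The last statement of the theorem follows because a closed atoroidal 3-manifold has only finitely many tight contact structures up to isotopy \cite{CGH}.
\end{proof}

\end{document}
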